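\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\begin{document}

\title{The Classical Limit of the Driven Quantum Well\\
at Arbitrary Field Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle in an infinite 1D well, driven by an analytic periodic
field of any strength $\beta$. We prove that every state of bounded energy
follows the classical flow with an error which is a power of $\hbar$, even
when the orbits graze a wall or bounce on it arbitrarily often. For the
$n$th level, the quantum and classical energy gains differ by at most
$C\beta^2n^{-\gamma}$ with $\gamma>0$, uniformly for bounded field and
energy. The weak-field and classical limits therefore commute. For a
monochromatic field at low energy we obtain the limits of the energy gain
and of the escape probability in closed form.
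\end{abstract}

\maketitle

\section{INTRODUCTION}

An electron in a semiconductor quantum well under far-infrared radiation is
modeled by a particle between two hard walls in a uniform ac field. The
classical motion of this model is chaotic \cite{lin}, which makes it a
natural testing ground for the correspondence principle. In scaled units
there are two parameters, the field strength $\beta$ and the effective
Planck constant $\hbar$.

Eisenberg, Shnerb and Avigur \cite{esa} calculated the one-period transition
amplitudes to first order in $\beta$ (see also \cite{weigert}). They found
that the resulting energy gain has a limit as $\hbar\to0$, equal to
$17.772\beta^2\sqrt E$ at low energy $E$, and that this value agrees with a
classical simulation. However, their escape probability grows like
$\beta^2/\hbar^2$. The expansion thus requires $\beta\ll\hbar$, and it does
not reach the classical limit at any fixed field.

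General results do not close this gap. Error bounds for the classical limit
are available for smooth Hamiltonians \cite{br}, recently in Wasserstein
distance for arbitrary states \cite{ch}, and for Lipschitz forces \cite{gp}.
Work distributions have been treated by WKB methods \cite{jqr}. In the
presence of walls one has propagation theorems for Wigner measures
\cite{gl,burq}, which give no rate. Removing the walls by reflection leaves
a potential with kinks. For such potentials the known theorems again give no
rate, and they either average over the initial state \cite{affgp} or
restrict the way in which orbits meet the kink \cite{fgl,gw}. A general
state at a kink need not follow a unique classical orbit \cite{chabu}. In
all these approaches the difficulty comes from orbits which reach a wall
with zero velocity. A strong field produces such orbits.

In this paper we prove the classical limit for all field strengths and all
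states of bounded energy, with an error which is a power of $\hbar$. No
orbit is excluded. To our knowledge no bound of this kind has been published
for a driven system with hard walls. We then show that the error in the
energy gain carries a factor $\beta^2$, so that the correspondence found in
\cite{esa} holds for any ratio $\beta/\hbar$.

Our approach is as follows. We describe the state by a positive phase space
density, built from the resolvent of the momentum. Like the Husimi function
\cite{srv}, it obeys a continuity equation. By the superposition principle
\cite{ac}, a tool of the transport theory which was applied to the classical
limit in \cite{affgp}, it is the distribution of a random path. The special
feature of our density is that the quantum correction to the velocity
vanishes exactly at the walls. The walls therefore can only push the path,
as they do in classical mechanics. It remains to show that such a path stays
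near a true orbit. This is a quantitative form of the uniqueness theorem for
the bounce problem with an analytic force \cite{perc,schatz,ballard}.

The paper is arranged in the following way. Section II defines the model and
states the two main estimates. Section III constructs the random path and
Section IV proves the classical stability. These are combined in Section V,
where the time range is discussed. Section VI treats the energy gain,
Section VII gives explicit results for a monochromatic field, and Section
VIII concludes.

\section{FIRST CONSIDERATIONS}

In the scaled units of \cite{esa} the Hamiltonian is $P^2/2+F(t)X$, with
$P=-i\hbar\,d/dx$ and $F=\beta f$, and the wave function vanishes at
$x=0,1$. We assume that $f\not\equiv0$ is real analytic and $2\pi$-periodic,
that $|\beta|\le B$ with $B$ arbitrary, and that $\hbar\le1/2$. Put
$A=1+B(\sup|f|+\sup|f'|)$. Constants $C$ depend only on $f$ and $B$ unless
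stated otherwise.

We extend $\psi$ to an odd function on the circle $\mathbb R/2\Z$, and
normalize it there. Then $P$ is self-adjoint and
\begin{equation}
H(t)=\frac{P^2}{2}+F(t)g(X),\qquad g(x)={\rm dist}(x,2\Z).
\end{equation}
The walls are the integers, where we set $g'=0$. A point $z=(x,p)$ has
physical position $g(x)$ and velocity $u=g'(x)p$, and is identified with
$-z$. With $|z|=g(x)+|p|$, we use the distance
$d(z,\tilde z)=\min(1,|z-\tilde z|,|z+\tilde z|)$. The Wasserstein distance
$W$ of two probability measures is the infimum of $\E\,d$ over their
couplings. We call $(0,0)$ and $(1,0)$ the {\it corners}.

An {\it $\eps$-orbit} is an absolutely continuous path with three
properties.

(i) It satisfies
\begin{equation}\label{orbit}
\dot x=p+r_1,\qquad \dot p=-Fg'(x)+r_2,\qquad
\int(|r_1|+|r_2|)\,dt\le\eps .
\end{equation}

(ii) The times at which $x\in\Z$ and $p\ne0$ form a null set.

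(iii) For $s<t$, the impulse $u(t)-u(s)+\int_s^tF$ is at least $-\eps$ if
the path avoids the right wall during $[s,t]$, and at most $\eps$ if it
avoids the left wall.

\noindent The $0$-orbits are the classical motions with elastic reflections.
Property (iii) prevents a particle from staying at a wall while the field
pulls it away. We shall see that they define a unique flow $\Phi_t$,
starting at time $0$. Along any $\eps$-orbit the energy $h=p^2/2+Fg(x)$
obeys
\begin{equation}\label{hdot}
\dot h=F'g(x)+Fg'(x)r_1+pr_2 .
\end{equation}

On the quantum side, let $\Gamma=\hbar^{1/5}$, $\ell=\hbar/\Gamma$, and
\begin{equation}\label{R}
R(x,p)=[(P-p+i\Gamma)^{-1}\psi](x)
=-\frac i\hbar\int_0^\infty e^{-y/\ell-ipy/\hbar}\psi(x+y)\,dy,\qquad
\mu=\frac\Gamma\pi|R|^2 .
\end{equation}
By Plancherel's theorem $\mu$ is a probability density. Its $x$ marginal is
$(2/\ell)\int_0^\infty e^{-2y/\ell}|\psi(x+y)|^2dy$. Its $p$ marginal is the
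distribution of $P$ convolved with a Lorentzian of width $\Gamma$. Thus
$\mu$ gives the distributions of position and of energy, with a resolution
which vanishes with $\hbar$.

Our first result is the following. {\it There is $\theta\in(0,1)$, depending
only on $f$ and $B$, such that for every initial state with
$\|P\psi_0\|\le V$, every classical ensemble $\rho$ and every $t\ge0$,}
\begin{equation}\label{main1}
W(\mu_t,\Phi_t\rho)\le
C\left[W(\mu_0,\rho)+\hbar^{1/30}\right]^{\theta^{\lceil t\rceil}}
+C(1+V+t)^3\,\hbar^{1/30}.
\end{equation}
In particular one may take $\rho=\mu_0$.

Next let $\psi_0=\sin n\pi x$, with speed $v=\pi\hbar n$ and energy
$E=v^2/2$. Let $\rho_n$ be the ensemble in which $x$ has density
$\sin^2n\pi x$ and, independently, $p=\pm v$ with equal probability. Let
$\rho^v$ be the microcanonical ensemble, in which $x$ is uniform instead.
Denote by $\Delta E$ the quantum mean gain of kinetic energy at time $T$,
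and by $\Delta E_{\rm cl}(\rho)$ the classical one. Our second result is
that {\it there are $C,\gamma>0$, depending only on $f,B,V,T$, such that for
all $|\beta|\le B$ and all $n\ge1$ with $v\le V$,}
\begin{equation}\label{main2}
|\Delta E-\Delta E_{\rm cl}(\rho_n)|\le C\beta^2\hbar^\gamma,\qquad
|\Delta E-\Delta E_{\rm cl}(\rho^v)|\le C\beta^2n^{-\gamma}.
\end{equation}
The first bound gives the classical limit even for the ground state.

\section{THE QUANTUM EVOLUTION AS A RANDOM ORBIT}

Let $\Lambda=1+V+t$. We show here that {\it there is a random path $z(s)$,
$0\le s\le t$, which has distribution $\mu_s$ at each time, and which is an
$\hbar^{1/30}$-orbit except with probability $C\Lambda^3\hbar^{1/30}$.} We
take $\psi_0$ in the domain of $P^2$, which the evolution preserves. This
suffices for (\ref{main1}), because $\mu\in L^1$ depends continuously on
$\psi\in L^2$.

\subsection{The Continuity Equation}

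The kinetic energy commutes with the resolvent. It therefore produces the
current $(\Gamma/\pi){\rm Re}(\bar R\,PR)$ in the $x$ direction, where
$PR=\psi+(p-i\Gamma)R$. To treat the potential, write $|R|^2$ as a double
integral over $y,y'$. The potential inserts the factor
$-iF[g(x+y)-g(x+y')]/\hbar$, while $\partial_p$ inserts $-i(y-y')/\hbar$.
Hence
\begin{equation}\label{cont}
\partial_s\mu+\partial_x[(p+r_1)\mu]+\partial_p[(-Fg'+r_2)\mu]=0,
\end{equation}
where
\begin{align}
\mu r_1&=\frac\Gamma\pi\,{\rm Re}(\bar R\psi),\label{r1}\\
\mu r_2&=\frac{\Gamma F}{\pi\hbar^2}\int_0^\infty\!\!\int_0^\infty
\left[g'(x)-\frac{g(x+y)-g(x+y')}{y-y'}\right]\nonumber\\
&\qquad\qquad\times e^{-(y+y')/\ell-ip(y-y')/\hbar}\,
\psi(x+y)\bar\psi(x+y')\,dy\,dy' .\label{r2}
\end{align}
Since $R$ is analytic in $p$ and not identically zero, $\mu>0$ almost
everywhere, and these formulas define $r_1$ and $r_2$.

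The superposition principle \cite{ac} states the following. Let $\mu_s$ be a
weakly continuous family of probability measures on $\mathbb R^k$, with
$\partial_s\mu+{\rm div}(b\mu)=0$ and
$\iint|b|(1+|z|)^{-1}d\mu_s\,ds<\infty$. Then $\mu_s$ is the distribution at
time $s$ of a random absolutely continuous solution of $\dot z=b(s,z)$. We
apply it to our cylinder, embedded in $\mathbb R^3$. The integrability
condition follows from the Schwarz inequality, since for fixed $\hbar$ both
(\ref{r1}) and (\ref{r2}) are bounded in $L^2(dp)$, uniformly in $x$ and
$s$. We thus obtain a random solution of the differential equations in
(\ref{orbit}).

\subsection{The Wave Function Near a Wall}

We need an estimate of the local smoothing type. From
$\frac d{ds}\|P\psi\|^2=-2F\,{\rm Re}\langle P\psi,g'\psi\rangle$ we get
$\|P\psi\|\le V+At$. The momentum density
$J=\hbar\,{\rm Im}(\bar\psi\psi')$ obeys
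\begin{equation}
\partial_sJ+\partial_x\Pi=-Fg'|\psi|^2,\qquad
\Pi=\hbar^2|\psi'|^2-\frac{\hbar^2}4(|\psi|^2)'' .
\end{equation}
Therefore $\int_0^t\Pi\,ds$, as a function on the circle, has total
variation at most $2V+3At$. Its integral over the circle is
$\int_0^t\|P\psi\|^2ds$. It is thus bounded everywhere by $C\Lambda^3$.

Let $j$ be an integer and $L>0$. Since $\psi(j)=0$, integration by parts and
the Schwarz inequality give
\begin{equation}
\int_0^\infty e^{-y/L}\,\Pi(j+y)\,dy
=\hbar^2\int_0^\infty\left|\partial_y\big(e^{-y/2L}\psi(j+y)\big)\right|^2dy
\ge\frac{\hbar^2}{eL}|\psi(j+L)|^2 .
\end{equation}
We integrate over time and recall that $\psi$ is odd about $j$. This yields
\begin{equation}\label{wall}
\int_0^t|\psi(s,j\pm L)|^2ds\le C\Lambda^3L^2/\hbar^2 .
\end{equation}

\subsection{The Size of the Corrections}

Let $x=j-a$ with $0<a<1$. The bracket in (\ref{r2}) is bounded by $2$, and
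it vanishes unless $y>a$ or $y'>a$. With
$I(x)=\int_0^\infty e^{-y/\ell}|\psi(x+y)|\,dy$ we find
\begin{equation}
|\mu r_2|\le C\Gamma\hbar^{-2}e^{-a/\ell}I(j-a)I(j).
\end{equation}
By (\ref{wall}) and Minkowski's inequality, the norm of $I(j-a)$ in
$L^2(ds)$ is at most $C\Lambda^{3/2}\ell(a+\ell)/\hbar$. Hence
$\iint\sup_p|\mu r_2|\,dx\,ds\le C\Lambda^3\Gamma\ell^5/\hbar^4
=C\Lambda^3\hbar/\Gamma^4$.

Put $K=\hbar^{-1/20}$ and
$\mathcal D=\int_0^t(|r_1|+|r_2|)1_{|p|\le K}\,ds$. Applying the Schwarz
inequality to (\ref{r1}), we obtain
\begin{equation}
\E\,\mathcal D\le t\sqrt{2K\Gamma/\pi}+C\Lambda^3K\hbar/\Gamma^4
\le C\Lambda^3\hbar^{3/40}.
\end{equation}
The probability that $|p(0)|>K/2$ is at most $C(V^2/K^2+\Gamma/K)$. Thus,
except with probability $C\Lambda^3\hbar^{1/30}$, we have both
$\mathcal D\le\hbar^{1/30}$ and $|p(0)|\le K/2$. We may assume $K/2>At+1$,
since otherwise the claim is empty for large $C$. These paths then never
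reach $|p|=K$, and they satisfy (i). Property (ii) holds because $\mu_s$ has
a density, so that almost every path has $x\notin\Z$ at almost all times.

It remains to prove (iii), and here the choice of $\mu$ is essential. For
fixed $\hbar$ the function $R$ is bounded, while $\psi$ is continuous and
vanishes at the walls. By (\ref{r1}), the mean of
\begin{equation}\label{layer}
\frac1\delta\int_0^t1_{{\rm dist}(x,\Z)<\delta}\,1_{|p|\le K}\,|r_1|\,ds
\end{equation}
tends to zero with $\delta$. Along some sequence $\delta\to0$,
(\ref{layer}) therefore tends to zero almost surely. Let
$\chi_\delta(x)=\max(-1,\min(1,x/\delta))$. While the path is in $-1<x<1$,
\begin{equation}
\frac d{ds}[\chi_\delta(x)p]=\frac{1_{|x|<\delta}}\delta(p^2+pr_1)
+\chi_\delta(x)(-Fg'+r_2).
\end{equation}
We drop the positive term $p^2$, integrate over time and let $\delta\to0$.
The result is that the impulse is at least $-\int|r_2|$. The right wall is
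treated in the same way.

\section{STABILITY OF THE CLASSICAL MOTION}

Consider a $0$-orbit $z$ and an $\eps$-orbit $\tilde z$ on an interval
$[t_0,t_1]$ of length at most $1$, with $d(z(t_0),\tilde z(t_0))\le\eps$. We
show that on the whole interval, and at any energy,
\begin{equation}\label{holder}
d(z(t),\tilde z(t))\le C\eps^\theta .
\end{equation}
We may take $\eps$ small, and replace $\tilde z$ by $-\tilde z$ when
convenient. Differences between the two paths are written $\delta x$,
$\delta p$, and so on.

\subsection{Away From the Corners}

Let $0<\eta\le4A$, and let $z(t_0)$ be at distance at least $2\eta$ from
both corners, measured with $|\cdot|$. We claim that
\begin{equation}\label{trans}
d(z(t),\tilde z(t))\le C\eps/\eta\qquad{\rm for}\quad t-t_0\le\eta/4A .
\end{equation}
We may assume $\eps\le\eta/8$. If $|p(t_0)|<\eta$, neither path reaches a
wall in this time. They feel the same force, and $d\le C\eps$. If
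$p_0=|p(t_0)|\ge\eta$, both momenta keep the same sign and have moduli in
$[p_0/2,2p_0]$. Put $N=|\delta x|+|\delta h|/(1+p_0)$. Then
$|\delta p|\le2(|\delta h|+A|\delta x|)/p_0\le CN/\eta$. By (\ref{hdot}),
$\dot N\le CN/\eta+C(|r_1|+|r_2|)$. Hence $N\le C\eps$, which gives
(\ref{trans}).

If $|p(t_0)|\ge8A$, the choice $\eta=4A$ proves (\ref{holder}). Otherwise
both speeds stay below $10A$. We then cut $[t_0,t_1]$ into a bounded number
of pieces of length at most $1/(100A)$, inside which $f$ is monotone and has
no zero. Estimates of the form (\ref{holder}) can be composed, so it is
enough to treat one piece. By the symmetry $x\to x+1$, $F\to-F$, we may
assume that both paths stay in $|x|\le3/4$.

Let $\eta$ be small and $\eps\le\eta^L$, where $L$ is a large constant. Let
$t_*$ be the first time at which $|z|\le\eta$, or the end of the piece if
there is none. We shall prove that
\begin{equation}\label{two}
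d\le\eta^{-C}\eps\le\eta\quad(t\le t_*),\qquad\qquad
d\le C\sqrt\eta\quad(t\ge t_*),
\end{equation}
with $C$ independent of $L$. The choice $\eta=\eps^{1/L}$ then gives
(\ref{holder}). We may suppose $|\beta|>\eta$, since otherwise
(\ref{orbit}) gives $d\le C\eta$ at once. Note that before $t_*$ an interval
of length $4\eta$ amplifies errors by at most $\eta^{-C}$, by a bounded
number of applications of (\ref{trans}).

\subsection{Force Directed Away From the Wall}

Let $F\le0$. By (iii), $u$ is nondecreasing along $z$, so $|x|$ is convex.
The times before $t_*$ at which $|x|\le\eta^2$ thus form an interval. On it
$|p|\ge\eta/2$, so its length is at most $4\eta$. Outside it, the two paths
feel the same force as long as $d<\eta^2$. This proves the first part of
(\ref{two}).

At $t_*$ both paths are within $2\eta$ of the corner. Put
$a(t)=-\int_{t_*}^tF\ge0$. For each path, (i) gives $|p|\le a+3\eta$ and
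(iii) gives $u\ge a-3\eta$. Therefore $u=a+O(\eta)$ and
$|x|=\int_{t_*}^ta+O(\eta)$. If $x\neq0$ the path is at $\pm(|x|,u)$. If
$x=0$ then $u=0$, so $a\le3\eta$ and $|p|\le6\eta$. Both paths thus stay
within $C\eta$ of the point $(\int_{t_*}^ta,a)$, which proves the second
part.

\subsection{Force Directed Towards the Wall}

Let $F\ge0$, and consider first $t\ge t_*$. Both paths satisfy (\ref{orbit})
with $F+\eta$ in place of $F$, and with errors of total size at most
$2\eta$. Let $h=p^2/2+(F+\eta)|x|$. If $F'\le0$, (\ref{hdot}) gives
$h\le C\eta$. If $F'\ge0$, the ratio $Q=h/(F+\eta)$ obeys
\begin{equation}
\dot Q\le|r_1|+\sqrt{2Q/\eta}\,|r_2|,\qquad Q(t_*)\le4\eta .
\end{equation}
Then $\sqrt{Q+\eta}$ increases by at most $C\sqrt\eta$, and again
$h\le C\eta$. In both cases $|p|\le C\sqrt\eta$, and hence
$|x|\le C\sqrt\eta$, for both paths.

Before $t_*$ the number of bounces may be a negative power of $\eta$, so
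they cannot be treated one at a time. Let $\tau(t)$ be the smaller of $1$
and the distance to the nearest zero of $f$. By analyticity
\begin{equation}
|f|\ge\tau^C/C,\qquad |f'/f|\le C/\tau,\qquad |f''/f|\le C/\tau^2 .
\end{equation}
The times with $\tau<\eta$ form at most two end intervals of length at most
$\eta$, which are covered by (\ref{trans}). On the remaining interval
$F\ge\eta^C$. Define there, along the exact orbit,
\begin{equation}
\Omega_0=\frac F{\sqrt{p^2+2F|x|}},\qquad q=\tau\Omega_0,\qquad
c=\frac{F'}{3F}\,\frac q{1+q}.
\end{equation}
We have $\eta^C\le\Omega_0\le\eta^{-C}$, and $|\dot q/q|\le C/\tau$ by
(\ref{hdot}). It follows that the functions $b=F'/F-3c$ and $k=\dot c-c^2$
satisfy
\begin{equation}\label{bk}
|b|+\frac{|k|}{\Omega_0}\le\frac C{\tau(1+q)} .
\end{equation}

With this one function $c(t)$, we introduce for both paths a bounce
frequency $\Omega$ and a phase $\phi$:
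\begin{equation}
w=u+c|x|,\qquad \Omega=\frac F{\sqrt{w^2+2F|x|}},\qquad
\phi=\frac{w\Omega}F .
\end{equation}
The term $c|x|$ plays the role of the first adiabatic correction. At a
collision $\phi$ jumps from $-1$ to $1$, and we identify these two values.
The inverse map is given by $|x|=F(1-\phi^2)/2\Omega^2$ and
$w=F\phi/\Omega$. Where $\Omega$ is comparable to $\Omega_0$, the map and
its inverse have local Lipschitz constants at most $\eta^{-C}$. The exact
orbit lies in this region, since on it
$|cx|\le C\Omega_0|x|\le C\sqrt{F|x|}$.

Without the errors, $d|x|/dt=w-c|x|$ and $\dot w=-F+cw+k|x|$. Substitution
gives
\begin{align}
\dot\phi&=-\Omega+\frac{1-\phi^2}2\left[\frac k\Omega(1-\phi^2)-b\phi\right],
\nonumber\\
\frac d{dt}\ln\Omega&=\frac{F'}F-c-\frac{1-\phi^2}2
\left[b+\frac k\Omega\phi\right].
\end{align}
By (ii), $\tilde z$ obeys the same equations almost everywhere, up to terms
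bounded by $\eta^{-C}(|r_1|+|r_2|)$. All the terms which depend on $\phi$
vanish at $\phi=\pm1$, so the right sides are Lipschitz on the circle. Let
$N=|\delta\phi|+(1+q)|\delta\ln\Omega|$. As long as $N\le1$, (\ref{bk})
gives
\begin{equation}
\dot N\le\frac C\tau N+\eta^{-C}(|r_1|+|r_2|).
\end{equation}
Since $\int dt/\tau\le C\ln(1/\eta)$, we get $N\le\eta^{-C}\eps$, which
stays below $1$ when $L$ is large. This completes the proof of (\ref{two})
and (\ref{holder}).

\subsection{The Classical Flow}

Uniqueness of $0$-orbits, up to $z\to-z$, follows from (\ref{holder}). For
existence, replace $F$ by step functions, for which the motion is
elementary. This gives uniformly Lipschitz $\eps$-orbits with $r_1=0$ and
$\eps\to0$, and a subsequence converges uniformly. The limit obeys
(\ref{orbit}) without errors off the walls. At almost all times on a wall it
has $p=\dot x=0$, and hence $\dot p=0$. This gives (i) and (ii). The
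velocities $u$ converge except at transversal collisions. These are
isolated, and there $u=0$ lies between its one-sided limits. Thus (iii)
holds as well.

Iterating (\ref{holder}) over unit intervals, we find for any $\eps$-orbit
on $[0,t]$ and any point $z$
\begin{equation}\label{iter}
d(\tilde z(t),\Phi_tz)\le
C\,[d(\tilde z(0),z)+\eps]^{\theta^{\lceil t\rceil}} .
\end{equation}
The constant does not grow with $t$, since $1+\theta+\theta^2+\cdots$
converges.

\section{THE CLASSICAL LIMIT AND ITS TIME RANGE}

We couple the initial point of the random path of Section III to a point $z$
with distribution $\rho$. We apply (\ref{iter}) when the path is an
$\hbar^{1/30}$-orbit, and use $d\le1$ otherwise. Jensen's inequality then
gives (\ref{main1}).

To apply this to the $n$th level we need the estimate
\begin{equation}\label{init}
W(\mu_0,\rho_n)\le C\Gamma^{1/4}=C\hbar^{1/20}.
\end{equation}
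For $v\le\sqrt\Gamma$ it follows from the two marginals of $\mu_0$, since
then $\E\min(1,|p|)\le C\sqrt\Gamma$. For $v>\sqrt\Gamma$ we note that the
resolvent multiplies $e^{\pm ivx/\hbar}$ by $(\pm v-p+i\Gamma)^{-1}$. Thus
$\mu_0$ consists of two Lorentzians, uniform in $x$, and a cross term of
$L^1$ norm at most $C(\Gamma/v)\ln(2+v/\Gamma)$. Since
$W(\rho_n,\rho^v)\le1/n=\pi\hbar/v$, (\ref{init}) follows.

\subsection{Worst-Case Behavior}

For $\rho=\mu_0$ the bound (\ref{main1}) tends to zero up to times which are
a small multiple of $\ln\ln(1/\hbar)$. This is shorter than the time
$\ln(1/\hbar)$ familiar from smooth systems \cite{br}. The exponential
decrease of the exponent in (\ref{main1}) is nevertheless unavoidable,
because of the square-root singularity of grazing collisions \cite{nord}.

Take $f=\cos t$ and $\beta=1/2$. The orbit $(1+\cos t)/2$ grazes a wall at
each time $k\pi$. In the frame moving with it, a nearby particle is free
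between collisions, and the grazed wall is at distance
$(t-k\pi)^2/4+O((t-k\pi)^4)$. Suppose that the particle has speed $O(a)$ in
this frame, and would overshoot the wall by a small amount $a$ at time
$k\pi$. To leading order it collides at time $k\pi-2\sqrt a$, when the wall
has speed $\sqrt a$. It leaves with speed $2\sqrt a$, and would overshoot
the opposite wall by $2\pi\sqrt a$ at time $(k+1)\pi$. Hence, as $a\to0$,
the orbits from $(1,0)$ and $(1-a,0)$ are a distance of order $a^{2^{-k}}$
apart at time $(k+\frac12)\pi$. Now apply (\ref{main1}) to packets which
concentrate at $(1-a,0)$, with $\rho$ concentrated at either point, and let
$\hbar\to0$. It follows that the exponent at this time cannot exceed
$2^{-k}$.

\subsection{Typical Levels}

For most levels the logarithmic time is recovered. Fix $\beta\ne0$ and $V$,
on which the constants may now depend, and fix a small $\eta_0<|\beta|$. For
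an exact orbit, let $\eta_k$ be the smaller of $\eta_0$ and its least
distance from the corners during $[k,k+1]$. By (\ref{trans}) and the first
part of (\ref{two}), errors around this orbit are amplified up to time $t$
by at most $G=\prod_{k<\lceil t\rceil}\eta_k^{-C}$.

Until a corner is hit, the flow preserves area. An orbit with
$\eta_k<\eta<\eta_0$ either is within $2\eta$ of a corner at time $k$, or
spends a time at least $\eta/C$ in that neighborhood on its way in. The
neighborhood has area $O(\eta^2)$, so these orbits fill an area $O(\eta)$.
By induction on $k$, almost no orbit hits a corner, and
$\iint\ln(\eta_0/\eta_k)\,dx\,dp\le C$. By Markov's inequality,
$G>\hbar^{-1/60}$ only on an area $C(1+t)/\ln(1/\hbar)$ of the strip
$0\le p\le V+2$.

For the $n$th level, we compare both the random path and the ensemble
$\rho^v$ with an exact orbit drawn uniformly from $v\le p\le v+\pi\hbar$.
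The mean initial distances are $O(\hbar^{1/20}+1/n)$. Averaging over
$n\le M=\lfloor V/\pi\hbar\rfloor$, we obtain
\begin{equation}\label{typ}
\frac1M\sum_{n=1}^MW\big(\mu_t^{(n)},\Phi_t\rho^{\pi\hbar n}\big)
\le\frac{C(1+t)}{\ln(1/\hbar)} .
\end{equation}
The terms which are powers of $\hbar$ have been absorbed, since the bound is
trivial for $t>\ln(1/\hbar)$.

\section{THE ENERGY GAIN}

We now prove (\ref{main2}). Constants may depend on $f,B,V,T$, but not on
$\beta$. The relation $d\langle H\rangle/dt=F'\langle g\rangle$ holds
quantum mechanically, and by (\ref{hdot}) also classically. In both cases
the gain is therefore
\begin{equation}\label{gain}
\beta\int\langle g\rangle_t\,\nu(dt),\qquad
\nu=f'(t)\,dt+f(0)\delta_0-f(T)\delta_T ,
\end{equation}
where the measure $\nu$ on $[0,T]$ has total mass zero.

\subsection{Strong-Field Regime}

The function $g$ is Lipschitz for the distance $d$. Thus (\ref{main1}),
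(\ref{iter}) and (\ref{init}) give, for some $\alpha\in(0,1)$,
\begin{equation}\label{strong}
|\Delta E-\Delta E_{\rm cl}(\rho_n)|\le C|\beta|\hbar^\alpha,\qquad
|\Delta E_{\rm cl}(\rho_n)-\Delta E_{\rm cl}(\rho^v)|\le C|\beta|n^{-\alpha}.
\end{equation}
This is sufficient unless $\beta$ is small.

\subsection{Weak-Field Regime}

Write $X_s=X+sP$ for the freely evolved position, that is,
$a(X_s)=e^{isP^2/2\hbar}a(X)e^{-isP^2/2\hbar}$. For $0\le s\le t\le T$ put
$Y=X_{t-s}$ and
\begin{equation}
\mathcal B(a,b)=\frac i\hbar\big\langle[a(X),b(Y)]\big\rangle_s ,
\end{equation}
where the mean is taken in the exact state at time $s$. We differentiate
$\langle g(X_{t-s})\rangle_s$, and its classical analog, with respect to
$s$. This gives the exact formulas
\begin{align}
\langle g\rangle_t&=\frac12+\beta\int_0^tf(s)\,\mathcal B(g,g)\,ds,
\label{duq}\\
\E\,g(x_t)&=\frac12-\beta\int_0^tf(s)(t-s)\,
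\E\big[g'(x_s)g'(x_s+(t-s)p_s)\big]\,ds .\label{duc}
\end{align}
The constant is $1/2$ because $g(x+1)=1-g(x)$ and the initial densities have
period $1$. It drops out of (\ref{gain}).

Let $x^0_s=x+sp$ be the free orbit, with $(x,p)$ drawn from $\rho_n$, and
put
\begin{equation}
\mathcal B_0=-(t-s)\,\E[g'(x^0_s)g'(x^0_t)].
\end{equation}
The true orbit is within $C|\beta|$ of the free one. The product in
(\ref{duc}) thus equals its free value except with probability $C|\beta|$.
We show that, for small $\delta=|\beta|+\hbar$,
\begin{equation}\label{BB}
|\mathcal B(g,g)-\mathcal B_0|\le C\delta^{1/16}\ln(1/\hbar).
\end{equation}

The first step is the estimate, for integers $j,k$ and $\kappa=|j|+|k|$,
\begin{equation}\label{weyl}
\left|\langle e^{i\pi jX}e^{i\pi kY}\rangle_s
-\E\,e^{i\pi(jx^0_s+kx^0_t)}\right|\le C\delta\kappa^2 .
\end{equation}
For $0\le s'\le s$, the operator $e^{i\pi jX_{s-s'}}e^{i\pi kX_{t-s'}}$ is a
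multiplication followed by a translation by at most $\pi\hbar T\kappa$. Its
commutator with $g(X)$ is thus $O(\hbar\kappa)$, and its mean at time $s'$
changes by $O(\beta\kappa)$ between $s'=0$ and $s'=s$. At $s'=0$ it equals
$e^{i\pi(j+k)X}e^{i\pi(js+kt)P}$, up to a phase angle $O(\hbar\kappa^2)$.
With $\zeta=\pi(js+kt)v$, the mean of this operator is
\begin{equation}
\int_{-1}^1e^{i\pi(j+k)x}\left[\cos\zeta\,\sin^2n\pi x
+\tfrac12\sin\zeta\,\sin2n\pi x\right]dx .
\end{equation}
The first term is the classical average. The second vanishes unless
$|j+k|=2n$, and in that case $|\zeta|\le C\hbar\kappa^2$. This proves
(\ref{weyl}).

Next write $g=g_1+g_2$, where $g_1$ is $g$ convolved with a smooth even
mollifier supported in $[-\eta,\eta]$. Then $|g_2|\le\eta$, and $g_2$ is
supported within $\eta$ of the walls. The Fourier coefficients of
$g,g_1,g_2$ are $O(k^{-2})$, and those of $g_1$ decay rapidly beyond
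$|k|=1/\eta$. The commutation relation gives
\begin{equation}
\frac i\hbar[e^{i\pi jX},e^{i\pi kY}]
=\left[\pi^2jk(t-s)+O(\hbar j^2k^2)\right]e^{i\pi jX}e^{i\pi kY}.
\end{equation}
Summing over $j,k$ and using (\ref{weyl}), we find
\begin{equation}\label{smooth}
\mathcal B(g_1,g_1)=-(t-s)\E[g_1'(x_s^0)g_1'(x_t^0)]+O(\delta\eta^{-3})
=\mathcal B_0+O(\eta+\delta\eta^{-3}).
\end{equation}

For the remaining terms, let $a$ and $b$ be any of $g,g_1,g_2$. We have
$\|[a(X),e^{i\pi kY}]\|\le C\min(\hbar|k|,1)$, and hence
$\|[a(X),b(Y)]\|\le C\hbar\ln(1/\hbar)$. Let $0\le\chi\le1$ be a smooth
cutoff on the scale $\sqrt\eta$, equal to $1$ within $\sqrt\eta$ of the
walls and to $0$ beyond $2\sqrt\eta$. Its Fourier series gives
$\|[a(X),\chi(Y)]\|\le C\hbar/\sqrt\eta$ and, with (\ref{weyl}),
$\|\chi(Y)\psi\|^2\le\langle\chi(Y)\rangle_s\le C(\sqrt\eta+\delta/\eta)$.
Since $g_2=\chi g_2$,
\begin{equation}
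[a(X),g_2(Y)]=\chi(Y)[a(X),g_2(Y)]+[a(X),\chi(Y)]g_2(Y),
\end{equation}
and therefore
\begin{equation}
|\mathcal B(g,g_2)|\le C\ln(1/\hbar)\,(\sqrt\eta+\delta/\eta)^{1/2}
+C\sqrt\eta .
\end{equation}
Exchanging the roles of $X$ and $Y$ gives the same bound for
$\mathcal B(g_2,g_1)$. Together with (\ref{smooth}) and the choice
$\eta=\delta^{1/4}$, this proves (\ref{BB}).

It follows that
$|\Delta E-\Delta E_{\rm cl}(\rho_n)|\le C\beta^2\delta^{1/16}\ln(1/\hbar)$.
If $\delta$ is not small, the same bound follows from
$|\mathcal B(g,g)|\le C\ln(1/\hbar)$. We use this bound for
$|\beta|\le\hbar^{\alpha/2}$ and (\ref{strong}) otherwise. This gives the
first part of (\ref{main2}), with $\gamma=\alpha/33$.

For uniform $x$, the mean of $g'(x^0_s)g'(x^0_t)$ is $1-2g(v(t-s))$. For
$\rho_n$ it differs from this by $O(1/n)$, since the product has bounded
variation in $x$. By (\ref{duc}), both classical gains thus equal
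$\beta^2[D(v)+O(|\beta|+1/n)]$, where
\begin{align}
D(v)&=-\int\nu(dt)\int_0^tf(s)(t-s)[1-2g(v(t-s))]\,ds\nonumber\\
&=\frac12\frac d{dv}\left\{v\int_0^T\!\!\int_0^T
f(t)f(s)[1-2g(v(t-s))]\,ds\,dt\right\}.\label{D}
\end{align}
The second line follows by an integration by parts in $t$. We use this for
$|\beta|\le n^{-\alpha/2}$ and (\ref{strong}) otherwise, and recall that
$\hbar\le V/\pi n$. This gives the second part of (\ref{main2}), and also
\begin{equation}\label{commute}
\left|\Delta E/\beta^2-D(v)\right|\le C(|\beta|+n^{-\gamma}).
\end{equation}
At fixed energy, the limits $\beta\to0$ and $\hbar\to0$ may thus be taken in
either order, or jointly.

\section{THE MONOCHROMATIC FIELD}

We finally take $f=\cos t$ and $T=2\pi$, the case studied in \cite{esa}. The
series $1-2g(y)=\sum8\cos(\pi ky)/\pi^2k^2$, over odd $k>0$, turns (\ref{D})
into
\begin{equation}
D(v)=16\,\frac d{dv}\sum_{k=1,3,\dots}
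\frac{v^3\sin^2(\pi^2kv)}{(\pi^2k^2v^2-1)^2}.
\end{equation}
The term $k=1$ is the high-energy formula of \cite{esa}. At low energy we
can go beyond order $\beta^2$. Assume from now on that
\begin{equation}\label{low}
0<3|\beta|<v\le\frac1{4\pi} ,
\end{equation}
and return to the physical interval $[0,1]$.

\subsection{Energy Gain}

A particle which starts to the left has velocity $-v-\beta\sin t$. If it
hits the wall at time $s$, its later velocity is
$v+2\beta\sin s-\beta\sin t$. By (\ref{low}) this lies between $0$ and $2v$,
so there is no second collision within the period. The particle gains the
energy $2\beta\sin s\,(v+\beta\sin s)$, and the microcanonical flux onto the
wall is $(v+\beta\sin s)/2$. The other wall gives the same with
$\beta\to-\beta$. This is the usual wall-formula count \cite{wallf}, and
here it is exact:
\begin{equation}
\Delta E_{\rm cl}(\rho^v)
=2\int_0^{2\pi}\beta\sin s\,(v+\beta\sin s)^2ds=4\pi\beta^2v .
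\end{equation}
By (\ref{main2}), the full quantum gain is therefore
\begin{equation}
\Delta E=4\sqrt2\,\pi\,\beta^2\sqrt E+O(\beta^2n^{-\gamma}).
\end{equation}
This identifies the constant $17.772$ of \cite{esa} as $4\sqrt2\pi$. It also
shows that in the whole range (\ref{low}) the classical limit has no
correction of higher order in $\beta$.

\subsection{Escape Probability}

Let $\sigma=1-|\langle\psi_0,\psi(2\pi)\rangle|^2$, and let $n\to\infty$ at
fixed $v$ and $\beta$. On $[0,1]$ the normalized initial state is
$(e^{ivx/\hbar}-e^{-ivx/\hbar})/i\sqrt2$. For each direction of motion, the
starting points which lead to no collision fill an interval of length
$1-2\pi v$. Up to an error of arbitrarily small norm, we write
$\psi_0=\psi_a+\psi_b$. In $\psi_a$ the two waves are multiplied by smooth
cutoffs $a_\pm$ supported inside these intervals. In $\psi_b$ the cutoffs
are supported inside their complements.

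With $S_\pm(t)=\frac12\int_0^t(\pm v-\beta\sin s)^2ds$, the functions
\begin{equation}
a_\pm\big(x\mp vt+\beta(1-\cos t)\big)\,
e^{i[(\pm v-\beta\sin t)x-S_\pm(t)]/\hbar}
\end{equation}
vanish near the walls and solve the Schr\"odinger equation up to
$O(\hbar^2)$. They thus give the evolution of $\psi_a$ up to $O(\hbar)$.
Since $S_+(2\pi)=S_-(2\pi)$, the modulus of the final overlap with $\psi_0$
tends to $\frac12\int(a_++a_-)$. This is arbitrarily close to $1-2\pi v$.

For $\psi_b$ we use (\ref{main1}). For a smooth amplitude $b$ on the circle,
the transform (\ref{R}) satisfies
\begin{equation}
R[be^{ivx/\hbar}]
=\frac{be^{ivx/\hbar}+i\hbar R[b'e^{ivx/\hbar}]}{v-p+i\Gamma}.
\end{equation}
The second term contributes $O(\hbar/\Gamma)$ to the $L^2$ norm of
$\sqrt{\Gamma/\pi}\,R$. As in the proof of (\ref{init}), the density $\mu_0$
of $\psi_b$ therefore converges to an ensemble of colliding particles, whose
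collision time $s$ has a density. Their final speed $v\pm2\beta\sin s$
equals $v$ with probability zero. By (\ref{main1}), the weight of the level
$n$ in the evolved $\psi_b$ tends to zero. We conclude that
\begin{equation}
\lim_{\hbar\to0}\sigma=1-(1-2\pi v)^2 .
\end{equation}
The $\hbar^{-2}$ growth of the first-order cross section thus saturates, at
a value which does not depend on the field. For small $v$ this value is
twice the classical collision probability $2\pi v$, as in shadow scattering
by an opaque obstacle.

\section{CONCLUSION}

The evolution of the driven well has been represented exactly by a random
path, which obeys the classical equations up to a small error and is only
pushed by the walls. Together with the H\"older stability of the classical
motion, this gives the classical limit with a power-law error, for every
field strength and every state of bounded energy. The agreement of the
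quantum and classical energy gains, found in \cite{esa} at lowest order and
checked there numerically, holds for the full evolution and uniformly in the
field.

The exponents which we obtain are small, and we have not tried to optimize
them. The example of Section V shows that the exponent in (\ref{main1}) must
decrease exponentially with time. It does not show that some eigenstate
departs from its classical ensemble after a time $\ln\ln(1/\hbar)$. By
(\ref{typ}) such levels would be rare, and their existence is left open.

\end{document}
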